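\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Analysis of Greedy for\\ Online Degree-Bounded Steiner Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online degree-bounded Steiner forest problem, pairs of vertices of an $n$-vertex graph arrive one at a time, and each pair must be connected by irrevocably adding edges. The objective is to keep every degree small relative to a given bound for that vertex. Dehghani, Ehsani, Hajiaghayi, Liaghat, and R\"acke proved by dual fitting that a greedy algorithm is $O(\log n)$-competitive, and that this ratio is optimal.

We give a short, elementary proof of their upper bound, for the same algorithm and arbitrary degree bounds. Counting the edges of one forest and the leaves of another shows that the number of demands that meet a load above $r$ halves whenever $r$ grows by eight times the optimum. For $k$ demands this gives the slightly stronger ratio $8(1+\log_2\min\{k,n\})$.
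\end{abstract}

\section{Introduction}

Connecting prescribed vertices of a graph while keeping degrees small is a classical task in network design. F\"urer and Raghavachari (\cite{FR90}, Allerton'90) gave a logarithmic approximation for the minimum-degree spanning tree. Agrawal, Klein, and Ravi~\cite{AKR91} obtained a logarithmic factor for the Steiner versions, including {\sc degree-bounded Steiner forest}, where the demands are pairs of vertices. F\"urer and Raghavachari (\cite{FR94}, J.~Algorithms'94) then showed how to find a Steiner tree whose maximum degree is within one of the optimum.

The online problem was introduced by Dehghani, Ehsani, Hajiaghayi, Liaghat, and R\"acke (\cite{DEHLR}, SODA'16). Their main theorem states that a greedy algorithm is $O(\log n)$-competitive. They also proved an $\Omega(\log n)$ lower bound that applies to randomized algorithms. The algorithm is very simple, but its analysis, the only one we know of, takes several pages. In this paper we replace that analysis by two short counting arguments.

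\subsection{Our Contributions}

Every vertex $v$ has a degree bound $b_v$, and its \emph{load} is its degree in the solution divided by $b_v$. Let $\OPT$ be the smallest maximum load of a subgraph that connects all demands. The greedy algorithm (GA) of~\cite{DEHLR} serves each demand by a path on which the most loaded vertex that gains an edge is as light as possible; Section~\ref{sec:alg} gives the exact rule. We prove the following theorem, which contains Theorem~1.1 of~\cite{DEHLR}.

\begin{theorem}\label{thm:main}
For any $n$-vertex graph, any degree bounds, and any sequence of $k\ge1$ demands, every vertex has load at most
\[
8\bigl(1+\log_2\min\{k,n\}\bigr)\cdot\OPT=O(\log n)\cdot\OPT
\]
in the output of GA.
\end{theorem}

Let $D(r)$ be the set of demands that GA cannot serve without meeting a load above $r$. Let $w(r)$ be the total degree, \emph{in an optimal forest}, of the vertices on which GA ends above $r$. (In both definitions, loads are taken with two extra edges.) The proof consists of the two inequalities
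\[
|D(r)|\le w(r)\qquad\text{and}\qquad w(r+8\,\OPT)\le \tfrac12|D(r)|.
\]
The first holds because each demand of $D(r)$ can take the place of an edge of the optimal forest at a heavy vertex. The second holds because the paths serving $D(r)$ form a forest with at most $2|D(r)|$ leaves, and a forest with few leaves cannot branch much. Together they show that $|D(r)|$ decays geometrically.

We keep two ideas from~\cite{DEHLR}: the grouping of demands by thresholds, and the observation behind their Lemma~2.1, that the demands of a group cannot form a cycle through light vertices. Their proof goes on to track an excess function over the online steps, to fit a dual solution to a linear program restricted to vertices of large degree bound, to select a threshold by pigeonholing over ranges of the total degree bound, and to treat vertices of small degree bound separately. None of these steps is needed here. The leaf count replaces the first. The others disappear because we measure a set of vertices by its degree in the optimal forest, and not by its total degree bound. This measure is directly comparable with a number of demands, and it ignores the vertices that the optimum does not use.

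\subsection{Related Degree-Bounded Connectivity Problems}

With edge weights, Goemans (\cite{G06}, FOCS'06) found spanning trees of at most the optimal weight that exceed the degree bound by two, and Singh and Lau (\cite{SL07}, STOC'07) reduced the violation to one. Online, Dehghani \textit{et al.} (\cite{DEHLRS}, ICALP'16) gave a different algorithm for edge-weighted degree-bounded Steiner forest, with polylogarithmic guarantees when the weights are polynomially bounded. They represent earlier demands by virtual edges, a device that we also use.

\subsection{Related Online Problems}

When the objective is total edge weight, Imase and Waxman (\cite{IW91}, SIAM J.~Discrete Math.'91) showed that greedy has a logarithmic ratio for Steiner tree. Berman and Coulston (\cite{BC97}, STOC'97) achieved such a ratio for Steiner forest with a modified algorithm. For that problem, greedy itself was recently shown to have ratio $\Theta(\log k\log\log k)$~\cite{GHHJ26}.

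Closest in spirit to our proof is the analysis of greedy load balancing with restricted assignment by Azar, Naor, and Rom (\cite{ANR95}, J.~Algorithms'95). They cut the load into layers of height $\OPT$ and show that the load remaining above a layer halves from each layer to the next. Our halving scheme is modeled on theirs.

\subsection{Preliminaries}

Let $G=(V,E)$ be an undirected graph with $|V|=n$ and degree bounds $b_v\in(0,\infty]$. The demands are $(s_1,t_1),\dots,(s_k,t_k)$, and the two ends of each are connected in $G$. In~\cite{DEHLR} these ends are normalized to be distinct leaves with infinite degree bound. We allow this but do not require it.

We identify an edge set $X$ with the graph $(V,X)$, and write $V(X)$ for the set of endpoints of its edges. The \emph{load} and the \emph{uptick load} of a vertex $v$ in $X$ are
\[
\ell_X(v)=\frac{\deg_X(v)}{b_v}\qquad\text{and}\qquad \ell^+_X(v)=\frac{\deg_X(v)+2}{b_v}.
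\]
Both are $0$ if $b_v=\infty$. We fix an optimal offline solution $T$, so $\ell_T(v)\le\OPT$ for all $v$. Deleting an edge of a cycle preserves connectivity and raises no load, so we may take $T$ to be a forest.

\section{Online Degree-Bounded Steiner Forest}\label{sec:alg}

We recall GA from \cite[Section~2 and Algorithm~1]{DEHLR}. It starts with $H_0=\emptyset$. When the demand $(s_i,t_i)$ arrives, GA considers the $(s_i,t_i)$-paths in the graph obtained from $G$ by completing each component of $H_{i-1}$ to a clique. The \emph{extension part} $P^*\subseteq E$ of such a path $P$ consists of its edges between different components of $H_{i-1}$. The uptick load of $P$ is the maximum of $\ell^+_{H_{i-1}}(v)$ over $v\in V(P^*)$, or $0$ if $P^*$ is empty.

GA takes a path $P_i$ of minimum uptick load, and among these one with the fewest edges.\footnote{Edges are counted in the graph with the cliques, which is where Algorithm~1 of~\cite{DEHLR} computes the path. As in~\cite{DEHLR}, the rule serves only to keep $P_i$ from returning to a component. Appendix~\ref{app:ties} shows that counting edges in $G$ would not do.} It then sets $H_i=H_{i-1}\cup P_i^*$. The uptick load $\tau_i$ of $P_i$ is the \emph{threshold} of demand $i$. We write $H=H_k$ for the final output.

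\subsection{Analysis}

For $r\ge0$, define
\[
D(r)=\{i:\tau_i>r\},\qquad
\Gamma(r)=\{v\in V(T):\ell^+_H(v)>r\},\qquad
w(r)=\sum_{v\in\Gamma(r)}\deg_T(v).
\]
We first record two immediate properties of the algorithm.

\begin{lemma}\label{lem:basic}
\textup{(a)} $H$ is a forest, and its $(s_i,t_i)$-path contains $P_i^*$ for every $i$.
\textup{(b)} For $r\ge0$, the edges added in the steps $i\notin D(r)$ together put load at most $r$ on each vertex.
\end{lemma}

\begin{proof}
(a) If $P_i$ left a component of $H_{i-1}$ and later returned to it, replacing the detour by a clique edge would shorten $P_i$ without raising its uptick load. Hence $P_i^*$ links a sequence of distinct components, from that of $s_i$ to that of $t_i$. By induction each $H_i$ is a forest. Its $(s_i,t_i)$-path contains $P_i^*$, and remains the unique such path in $H$.

(b) Let $i\notin D(r)$ be the last of these steps to add an edge at $v$, if there is one. It adds at most two, so $\ell_{H_i}(v)\le\ell^+_{H_{i-1}}(v)\le\tau_i\le r$. All the edges in question at $v$ belong to $H_i$.
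\end{proof}

The next lemma counts edges of the optimal forest.

\begin{lemma}\label{lem:edges}
For every $r\ge0$, we have $|D(r)|\le w(r)$.
\end{lemma}

\begin{proof}
Let $T'$ be obtained from $T$ by deleting the at most $w(r)$ edges incident to $\Gamma(r)$. Add to $T'$, in order of arrival, a virtual edge $s_it_i$ for each $i\in D(r)$.

Suppose that the edge $s_it_i$ closes a cycle. The ends of each earlier virtual edge are connected in $H_{i-1}$, so $H_{i-1}\cup T'$ contains an $(s_i,t_i)$-path. Its extension part lies in $T'$, and every $v\in V(T')$ has $\ell^+_{H_{i-1}}(v)\le\ell^+_H(v)\le r$. Thus $\tau_i\le r$, contradicting $i\in D(r)$.

So we obtain a forest. Since $T$ connects all demands, each edge of this forest has both ends in one component of $T$. It therefore has at least as many components as the forest $T$, and hence at most as many edges. That is, $|D(r)|\le|T|-|T'|\le w(r)$.
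\end{proof}

For the opposite direction we count leaves in the online forest.

\begin{lemma}\label{lem:leaves}
For every $r\ge0$, we have $w(r+8\,\OPT)\le|D(r)|/2$.
\end{lemma}

\begin{proof}
Let $F$ be the union of the $(s_i,t_i)$-paths of $H$ over $i\in D(r)$. Each leaf of $F$ is an end of one of these paths, so $F$ has at most $2|D(r)|$ leaves. Since $F$ is a forest,
\[
\sum_{v\in V(F)}\bigl(\deg_F(v)-2\bigr)=2|F|-2|V(F)|\le0.
\]
The negative terms are a $-1$ for each leaf, so the positive terms add up to at most $2|D(r)|$.

Let $v\in\Gamma(r+8\,\OPT)$. Then $b_v$ is finite, $\deg_H(v)>(r+8\,\OPT)\,b_v-2$, and $\deg_T(v)\ge1$. By Lemma~\ref{lem:basic}, all but at most $rb_v$ of the edges of $H$ at $v$ were added in steps of $D(r)$, and so belong to $F$. Hence
\[
\deg_F(v)-2\;>\;8\,\OPT\cdot b_v-4\;\ge\;8\deg_T(v)-4\;\ge\;4\deg_T(v).
\]
Summing these positive terms over $v\in\Gamma(r+8\,\OPT)$ gives $4\,w(r+8\,\OPT)\le2|D(r)|$.
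\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:edges} and~\ref{lem:leaves}, for every $r\ge0$,
\[
|D(r+8\,\OPT)|\le w(r+8\,\OPT)\le|D(r)|/2.
\]
Each demand of $D(0)$ adds an edge to the forest $H$, so $|D(0)|\le\min\{k,n\}$. Hence $D(8j\cdot\OPT)$ is empty for $j=1+\lfloor\log_2\min\{k,n\}\rfloor$. By Lemma~\ref{lem:basic}(b), every vertex has load at most $8j\cdot\OPT$ in $H$.
\end{proof}

\appendix
\section{The Tie-Breaking Rule}\label{app:ties}

This appendix is not used in the proof. It shows that the rule ``fewest edges'' has to be read as in Section~\ref{sec:alg}: if ties were broken by the length of the path in $G$ itself, the ratio would be $\Omega(n^{1/3})$.

Take vertices $v_1,\dots,v_k$ with degree bound $1$ and a vertex $v_{k+1}$ with infinite bound. For $1\le j\le k$, attach a leaf $s_j$ to $v_j$ and a leaf $t_j$ to $v_{k+1}$, both with infinite bound. For $1\le j\le p\le k$, join $v_p$ to $v_{p+1}$ by a path $Q_{j,p}$ with $k+2-j$ edges, whose inner vertices are new and have bound $1/j$. Then $n=O(k^3)$. The paths $Q_{1,p}$ and the pendant edges connect all demands $(s_j,t_j)$, so $\OPT\le3$.

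We claim that, under the altered rule, step $j$ adds its two pendant edges and the paths $Q_{j,j},\dots,Q_{j,k}$. By induction, before step $j$ the vertices $v_j,\dots,v_k$ have uptick load $2j$, and for $j'\ge j$ the inner vertices of $Q_{j',p}$ are unused and have uptick load $2j'$. The edge $s_jv_j$ forces an uptick load of at least $2j$. This value is attained exactly by the $(s_j,t_j)$-paths that use only paths $Q_{j',p}$ with $j'\le j$, and the shortest of these has $j'=j$ throughout. This proves the claim, and $v_k$ ends with load $2k$.

\end{document}
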